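\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,eucal}
\usepackage{caption,booktabs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\renewcommand\P{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\alphahat{\widehat{\alpha}}
\DeclareMathOperator{\hull}{hull}

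\begin{document}

\title[Well-ordering and boundedness for Waldschmidt constants]{Well-ordering and boundedness for Waldschmidt constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Waldschmidt constants of finite subsets of $\P^N$ form a well-ordered set, with no restriction on the number of points.
More generally, the Waldschmidt constants of homogeneous radical ideals of big height at most $h$, in any number of variables and in any characteristic, form a closed well-ordered subset of the real line.
It follows that for every $t$ the inequality $\alphahat\leq t$ is decided by one fixed symbolic power, that it can be tested on boundedly many points or components, and that the maximal configurations satisfying it have bounded degree.
We also exhibit thirty-one points of $\P^2(\Q)$ with the irrational Waldschmidt constant $(51+\sqrt{21})/10$, and show that plane configurations of thirty-one points have infinitely many different Waldschmidt constants.
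\end{abstract}
\maketitle

\section{Introduction}
Let $Z$ be a non-empty proper closed subset of the projective space $\P^N$ over an algebraically closed field; we call such a set a \emph{configuration}.
Denote by $\alpha_m(Z)$ the least degree of a hypersurface having multiplicity at least $m$ at all points of $Z$.
This is the initial degree of the symbolic power $I(Z)^{(m)}$, and its rate of growth
$$
\alphahat(Z)=\lim_{m\to\infty}\frac{\alpha_m(Z)}{m}=\inf_{m\geq1}\frac{\alpha_m(Z)}{m}
$$
is the \emph{Waldschmidt constant} of $Z$.
For a finite set it is a pseudoeffective threshold on the blow-up of $\P^N$, and it bounds the resurgence of $I(Z)$ from both sides \cite{BocciHarbourne2010}.

Exact values have mostly been obtained one configuration at a time.
Reflection groups are a main source of examples \cite{BauerEtAl2019,CalvoHuizengaSzemberg}.
Most recently, Hanumanthu, Huizenga, Kettinger, Merta, Szemberg and Szpond found the values $3$, $36/11$ and $10/3$ for the groups $G_{29}$, $G_{31}$ and $G_{32}$ \cite{HHKMSS}.
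At the opposite extreme, the recent proof of Nagata's conjecture gives the value $\sqrt r$ for $r\geq10$ very general points of the complex plane \cite{OpenAI,Tevelev}.

Much less is known about the set of all values, and about the configurations whose constant stays below a given bound.
The enumeration of small values goes back to Chudnovsky \cite{Chudnovsky1981}.
Finite subsets of the complex plane with $\alphahat<9/4$ were classified in \cite{DST2016}, and those with $\alphahat<5/2$ in \cite{FarnikEtAl2017}; see also \cite{HuynhLinhLong}.
The values below $5/2$ are
$$
2-\frac1k\;\;(k\geq1),\qquad 2,\qquad \frac94,\qquad \frac{16}7,\qquad \frac73,\qquad \frac{12}5,\qquad \frac{17}7.
$$
Each number in this list is followed by a gap.
Moreover, the classification is finite although the number of points is not bounded: for instance, $\alphahat(Z)\leq2$ holds exactly when $Z$ lies on a conic or consists of the six intersection points of four general lines.
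These facts were established by a case analysis starting from the list of configurations of at most eight points.

Here we show that both phenomena persist for every bound and in every dimension.
In fact only the codimension matters.
We say that a configuration has \emph{big height at most $h$} if each of its irreducible components has codimension at most $h$.
Let $\cW_h\subset\R$ be the set of Waldschmidt constants of all such configurations, in all projective spaces over all algebraically closed fields.
In particular, $\cW_N$ contains the constants of all finite subsets of $\P^N$.

\begin{theoremA}
For every $h\geq1$ the set $\cW_h$ is closed and well ordered.
For fixed $N$, the closure of the set of Waldschmidt constants of finite subsets of $\P^N_\C$ is the set of Waldschmidt constants of all configurations in $\P^N_\C$.
\end{theoremA}

Thus for every real $t$ there is an $\varepsilon>0$ such that no configuration of big height at most $h$ satisfies $t<\alphahat(Z)<t+\varepsilon$.
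This gap converts an asymptotic condition into a finite one, and leads to our second result.
By the degree of a configuration we mean the sum of the degrees of all its irreducible components.

\begin{theoremB}
For every $h\geq1$ and every real $t\geq1$ there are positive integers $m$, $D$ and $r$ such that, for every configuration $Z$ of big height at most $h$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\alphahat(Z)\leq t$;
\item[(ii)] $\alpha_m(Z)\leq t(m+h-1)$;
\item[(iii)] $Z$ lies in a configuration $Y$ of big height at most $h$ with $\deg Y\leq D$ and $\alphahat(Y)\leq t$;
\item[(iv)] $\alphahat(Z')\leq t$ for every union $Z'$ of at most $r$ irreducible components of $Z$.
\end{enumerate}
\end{theoremB}

For points in $\P^N$, condition (iii) says that the sets with $\alphahat\leq t$ are precisely the subsets of the members of a bounded family of configurations, and (iv) is a theorem of Helly type.
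Our proof gives $m$, $D$ and $r$ explicitly in terms of the length of the gap above $t$, but it gives no estimate for that length.

Theorem~A follows from a compactness statement, Theorem~\ref{thm:limit}.
A sequence of configurations of bounded big height and bounded Waldschmidt constants has a subsequence with a limit configuration, whose constant is both the limit and an upper bound of the constants in the subsequence.
Neither the degrees nor the ambient dimensions in the sequence need be bounded, so there is at first no parameter space in which to take a limit.
We obtain one in two steps.
A B\'ezout estimate and a lexicographic descent replace the configurations by hulls of bounded degree, and the small subalgebras of Ananyan and Hochster \cite{AnanyanHochster2020} then bound the number of variables.
The uniform containment theorem \cite{ELS2001,HochsterHuneke2002} controls the passage to the limit.

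The idea of deriving a chain condition from a generic limit and a uniform approximation comes from the work of Koll\'ar and of de~Fernex, Ein and Musta\c{t}\u{a} on log canonical thresholds \cite{Kollar2008,dFEM2010}.
Well-ordering theorems of the same flavour hold for dynamical degrees \cite{BlancCantat2016,Bot}.
Semicontinuity of Waldschmidt constants in planar families was studied by Bae \cite{Bae}.
Bounds independent of the number of variables were known for each fixed symbolic power of an ideal with boundedly many generators of bounded degree \cite[Proposition~4.6]{ErmanSamSnowden}; no such hypothesis is made here.

The accumulation point $2$ in the list above is approached by letting the number of points grow.
Our last result shows that accumulation also occurs for a fixed number of points, so that well-ordering cannot be improved to finiteness even in a bounded family.
Let $Z_0\subset\P^2(\Q)$ consist of the three coordinate points and the twenty-eight points
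$$
[\pm a^2b:\pm b^2c:c^2a],
$$
where $(a,b,c)$ runs through the seven Pythagorean triples
\begin{equation}\label{eq:triples}
(3,4,5),\;(5,12,13),\;(8,15,17),\;(7,24,25),\;(20,21,29),\;(12,35,37),\;(9,40,41).
\end{equation}

\begin{theoremC}
For the thirty-one points of $Z_0$ one has
$$
\alphahat(Z_0)=\frac{51+\sqrt{21}}{10}.
$$
This number is the limit of a strictly increasing sequence of Waldschmidt constants of sets of thirty-one points in $\P^2_\C$.
\end{theoremC}

The irrational values supplied by Nagata's conjecture, like the irrational Seshadri constants of \cite{LafaceUgaglia}, are obtained at very general points.
We know of no earlier plane configuration of reduced points with algebraic coordinates whose Waldschmidt constant is irrational.
The proof combines invariant reduction for a reflection group, as in \cite[Proposition~2.1]{HHKMSS}, with the geometry of ten points on a cubic \cite{Harbourne1997}.
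The mechanism producing the smaller values, namely the failure of nefness of an irrational class along a dense set of $(-2)$-classes, is due to Lesieutre \cite{Lesieutre2014}.

In Section~\ref{sec:sharpness} we show that $\cW_h$ has order type at least $\omega^\omega$ for $h\geq2$, and that both reducedness and the bound on the codimension are needed in Theorem~A.
Table~\ref{tab:summary} gives an overview.

\begin{table}[ht]
\centering
\caption{Sets of Waldschmidt constants.}
\label{tab:summary}
\begin{tabular}{lll}
\toprule
Subschemes & Set of values & Reference \\
\midrule
reduced, of big height at most $h$ & closed and well ordered & Theorem~A \\
thirty-one reduced points in $\P^2_\C$ & infinite & Theorem~C \\
reduced points in $\P^N$, all $N$ & dense in $[1,\infty)$ & Remark~\ref{rem:height} \\
zero-dimensional, in $\P^2$ & not well ordered & Remark~\ref{rem:nonreduced} \\
\bottomrule
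\end{tabular}
\end{table}

\section{Initial degrees and B\'ezout estimates}
\label{sec:initial}

It is convenient to work with affine cones and, at one point of the proof, with weighted gradings.
Let $\Bbbk$ be an algebraically closed field and let $S=\Bbbk[x_1,\ldots,x_n]$ be graded by assigning positive degrees to the variables.
A \emph{weighted $h$-cone} is a non-empty proper closed subset $Z\subset\A^n$ whose ideal $I(Z)$ is homogeneous and whose irreducible components have codimension at most $h$.
If all variables have degree one, we speak of an \emph{$h$-cone}.
The $h$-cones are the affine cones over configurations of big height at most $h$, together with the origin when $n\leq h$.
The origin has Waldschmidt constant $1$, so admitting it does not change $\cW_h$.

By the Zariski--Nagata theorem, which holds in this form over every perfect field \cite[Section~2.1]{DaoEtAl2018},
\begin{equation}\label{eq:ZN}
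F\in I(Z)^{(m)}\quad\Longleftrightarrow\quad
\text{all Hasse derivatives of $F$ of order less than $m$ vanish on $Z$.}
\end{equation}
We write $\alpha_m(Z)$ for the least degree of a non-zero form in $I(Z)^{(m)}$ and define $\alphahat(Z)$ as before.
By \eqref{eq:ZN}, an inclusion $Z\subset Y$ implies $\alpha_m(Z)\leq\alpha_m(Y)$ for all $m$.

The following well-known estimate says that the convergence defining $\alphahat$ is uniform.
For finite sets in characteristic zero a sharper form, Demailly's inequality, is now known \cite{HaSivakumar}, but we do not need it.

\begin{lemma}\label{lem:uniform}
For every $h$-cone $Z$ and every $m\geq1$ we have
$$
\frac{\alpha_m(Z)}{m+h-1}\leq\alphahat(Z)\leq\frac{\alpha_m(Z)}{m}.
$$
\end{lemma}
\begin{proof}
Put $I=I(Z)$.
By \cite[Theorem~1.1]{HochsterHuneke2002}, we have $I^{(j(m+h-1))}\subset(I^{(m)})^j$ for every $j\geq1$.
Hence $\alpha_{j(m+h-1)}(Z)\geq j\alpha_m(Z)$, and the first inequality follows as $j\to\infty$.
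The second holds by definition.
\end{proof}

For an $h$-cone $Y$, let $\delta_c(Y)$ be the sum of the degrees of its components of codimension $c$, where the origin has degree one.
We call
$$
\delta(Y)=(\delta_1(Y),\ldots,\delta_h(Y))\in\N^h
$$
the \emph{degree vector} of $Y$, and we order $\N^h$ lexicographically.
This is a well-ordering.

\begin{lemma}\label{lem:lex}
If $Y\subsetneq Y'$ are $h$-cones, then $\delta(Y)<\delta(Y')$.
\end{lemma}
\begin{proof}
Let $c$ be the least codimension in which the sets of components of $Y$ and $Y'$ differ.
A component $W$ of $Y$ of codimension $c$ lies in a component $W'$ of $Y'$.
If $W'$ had smaller codimension, it would also be a component of $Y$, which is impossible.
So $W=W'$.
Therefore $\delta_c(Y)<\delta_c(Y')$, while the preceding entries agree.
\end{proof}

For a closed subset $V\subset\A^n$, we denote by $V_{\leq h}$ the union of its components of codimension at most $h$.
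Equivalently, $V_{\leq h}$ is the set of points at which $V$ has local dimension at least $n-h$; in particular this operation preserves inclusions.
If $Z$ is an $h$-cone and $I(Z)_d\neq0$, we define its \emph{hull in degree $d$} by
$$
\hull_d(Z)=V\bigl(I(Z)_d\bigr)_{\leq h}.
$$
It is an $h$-cone containing $Z$, and it increases with $Z$.
The next lemma shows that the hull has bounded complexity and retains the first terms of the sequence $\alpha_m(Z)$.

\begin{lemma}\label{lem:hull}
Let $Z$ be an $h$-cone with $I(Z)_d\neq0$.
\begin{enumerate}
\item[(a)] There are forms $f_0,\ldots,f_h$ of degree $d$ with $\hull_d(Z)=V(f_0,\ldots,f_h)_{\leq h}$. Moreover, $\deg\hull_d(Z)\leq d^{h+1}$.
\item[(b)] We have $\hull_{d+1}(Z)\subset\hull_d(Z)$.
\item[(c)] If $\alpha_m(Z)\leq d$, then $\alpha_m(\hull_d(Z))=\alpha_m(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $V=V(I(Z)_d)$ and choose $0\neq f_0\in I(Z)_d$.
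Given $f_0,\ldots,f_{j-1}$, choose $f_j\in I(Z)_d$ which does not vanish identically on any component of $V(f_0,\ldots,f_{j-1})$ not contained in $V$.
This is possible because $\Bbbk$ is infinite.
By induction, every component of $V(f_0,\ldots,f_j)$ not contained in $V$ has codimension at least $j+1$.
Consequently $V(f_0,\ldots,f_h)_{\leq h}=V_{\leq h}$.
By the B\'ezout inequality \cite[Theorem~1]{Heintz1983}, the degrees of all components of $V(f_0,\ldots,f_h)$ add up to at most $d^{h+1}$.
This proves (a).

Every non-zero form $F\in I(Z)$ of degree $e\leq d$ vanishes on $V$.
Indeed, $F$ vanishes at the origin, and $x_j^{d-e}F\in I(Z)_d$ for all $j$.
Applied with $d+1$ in place of $d$, this gives (b).
For (c), take $0\neq F\in I(Z)^{(m)}$ of degree $\alpha_m(Z)\leq d$.
Its Hasse derivatives of order less than $m$ are forms of degree at most $d$ in $I(Z)$, so they vanish on $V$.
By \eqref{eq:ZN} we get $\alpha_m(\hull_d(Z))\leq\alpha_m(Z)$, and the opposite inequality follows from $Z\subset\hull_d(Z)$.
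\end{proof}

\section{Limits of configurations}
\label{sec:limits}

We now construct a limit for a sequence $(Z_i)$ of $h$-cones with bounded Waldschmidt constants.
The ground field and the number of variables are allowed to depend on $i$.
We first bound the degrees, then the number of variables, and finally pass to a generic point of the resulting parameter space.

\subsection{Reduction to bounded degree}

\begin{lemma}\label{lem:bounded-degree}
Let $(Z_i)$ be a sequence of $h$-cones with $\alphahat(Z_i)\leq t$.
After passing to a subsequence, there is an integer $e$ such that the cones $Y_i=\hull_e(Z_i)$ are defined and, for each $m$,
$$
\alpha_m(Y_i)=\alpha_m(Z_i)\quad\text{for all sufficiently large }i.
$$
\end{lemma}
\begin{proof}
Lemma~\ref{lem:uniform} gives $\alpha_m(Z_i)\leq t(m+h-1)$.
In particular, $\hull_d(Z_i)$ is defined for all $d\geq th$.
For fixed $d$, its degree vector takes finitely many values by Lemma~\ref{lem:hull}(a).
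Passing to a diagonal subsequence, we may assume that for each $d\geq th$ this vector has a constant value $\delta^{(d)}$ for all large $i$.

By Lemmas~\ref{lem:lex} and~\ref{lem:hull}(b), the sequence $\delta^{(d)}$ is non-increasing.
Since $\N^h$ is well ordered, there is an $e$ with $\delta^{(d)}=\delta^{(e)}$ for all $d\geq e$.
Applying Lemma~\ref{lem:lex} again, we see that for each $d\geq e$
$$
\hull_d(Z_i)=\hull_e(Z_i)\quad\text{for all sufficiently large }i.
$$
Given $m$, choose $d\geq\max\{e,t(m+h-1)\}$ and apply Lemma~\ref{lem:hull}(c).
\end{proof}

The point of the lemma is that $e$ does not depend on $m$.

\subsection{Reduction to boundedly many variables}

Let $g_1,\ldots,g_s$ be a regular sequence of forms of positive degree in the standard graded ring $S$, and let $\pi=(g_1,\ldots,g_s):\A^n\to\A^s$.
We grade $R=\Bbbk[y_1,\ldots,y_s]$ by $\deg y_j=\deg g_j$ and identify it with the subring $\Bbbk[g_1,\ldots,g_s]$.
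Then $S$ is free over $R$, so $\pi$ is flat and surjective.
The \emph{critical locus} of $\pi$ is the set where its Jacobian matrix has rank less than $s$.

\begin{lemma}\label{lem:transfer}
Suppose that the critical locus of $\pi$ is empty or has codimension greater than $h$.
If $T\subset\A^s$ is a weighted $h$-cone, then $Y=\pi^{-1}(T)$ is an $h$-cone and $\alpha_m(Y)=\alpha_m(T)$ for all $m$.
\end{lemma}
\begin{proof}
Put $J=I(T)^{(m)}$.
By flatness, the associated primes of $JS$ are the associated primes of the fibres of $\pi$ over the minimal primes $\mathfrak q$ of $I(T)$ \cite[Theorem~23.2]{Matsumura}.
These fibres are Cohen--Macaulay, since $S$ is.
Hence the associated primes of $JS$ are the primes $\mathfrak p$ minimal over one of the ideals $\mathfrak qS$.
Such a prime contracts to $\mathfrak q$ and has the same height as $\mathfrak q$.
These primes are therefore exactly the minimal primes of $I(Y)$, and $Y$ is an $h$-cone.

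By the assumption on the critical locus, $\pi$ is smooth at each such $\mathfrak p$.
So $S_{\mathfrak p}/\mathfrak qS_{\mathfrak p}$ is a regular local ring of dimension zero, that is, $\mathfrak qS_{\mathfrak p}=\mathfrak pS_{\mathfrak p}$.
It follows that $JS_{\mathfrak p}=\mathfrak q^mS_{\mathfrak p}=\mathfrak p^mS_{\mathfrak p}$, and therefore $JS=I(Y)^{(m)}$.
The ideals $J$ and $JS$ have the same homogeneous generators, hence the same initial degree.
\end{proof}

We use the following theorem of Ananyan and Hochster \cite[Corollary~B]{AnanyanHochster2020}.
For all positive integers $l,e,\eta$ there is an integer $s_0$, independent of $n$ and $\Bbbk$, such that any $l$ forms of degree at most $e$ in $S$ lie in a subring $\Bbbk[g_1,\ldots,g_s]$ with $s\leq s_0$, where $g_1,\ldots,g_s$ is a regular sequence of forms of positive degree at most $e$ and $S/(g_1,\ldots,g_s)$ is regular in codimension $\eta$.

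\begin{lemma}\label{lem:models}
\leavevmode
\begin{enumerate}
\item[(a)] For all $h$ and $e$ there is an integer $s_0$ with the following property.
If $Y=V(f_0,\ldots,f_h)_{\leq h}$ is an $h$-cone and the $f_j$ are forms of degree $e$, then there are forms $\varphi_0,\ldots,\varphi_h$ of degree $e$ in at most $s_0$ variables of degrees at most $e$ such that $T=V(\varphi_0,\ldots,\varphi_h)_{\leq h}$ is a weighted $h$-cone with $\alpha_m(T)=\alpha_m(Y)$ for all $m$.
\item[(b)] For every weighted $h$-cone $T$ there is an $h$-cone $Y$ over the same field with $\alpha_m(Y)=\alpha_m(T)$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply the theorem just quoted with $l=h+1$ and $\eta=h$, and write $f_j=\varphi_j(g_1,\ldots,g_s)$.
Preimages under the flat map $\pi$ preserve local codimension, so $Y=\pi^{-1}(T)$.
In particular $T$ is non-empty and proper.
The critical locus $C$ of $\pi$ is defined by homogeneous equations, and $C\cap V(g_1,\ldots,g_s)$ is the singular locus of the complete intersection $V(g_1,\ldots,g_s)$.
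If $C$ is non-empty, then all its components contain the origin, and
$$
\dim C\leq\dim\bigl(C\cap V(g_1,\ldots,g_s)\bigr)+s\leq(n-s-h-1)+s=n-h-1.
$$
Thus Lemma~\ref{lem:transfer} applies.

For (b), let $e_1,\ldots,e_s$ be the degrees of the variables and put
$$
g_j=\sum_{l=1}^{h}x_{j,l,1}\cdots x_{j,l,e_j},
$$
where all the $x_{j,l,u}$ are distinct variables of degree one.
The $g_j$ involve disjoint sets of variables, so they form a regular sequence, and the Jacobian matrix drops rank only where some $dg_j$ vanishes.
This never happens if $e_j=1$.
If $e_j\geq2$, it requires two variables in each of the $h$ monomials to vanish, a condition of codimension $2h$.
Lemma~\ref{lem:transfer} applies again.
\end{proof}

\subsection{The generic limit}

\begin{lemma}\label{lem:generic}
Fix an integer $e$ and variables $y_1,\ldots,y_s$ of given positive degrees.
For $i\geq1$, let $T_i=V(\varphi_{i,0},\ldots,\varphi_{i,h})_{\leq h}\subset\A^s_{\Bbbk_i}$ be a weighted $h$-cone, where the $\varphi_{i,j}$ are forms of degree $e$.
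After passing to a subsequence, there is a weighted $h$-cone $T\subset\A^s_K$ over an algebraically closed field $K$ such that, for each $m$,
$$
\alpha_m(T_i)\leq\alpha_m(T)\ \text{ for all }i,\qquad
\alpha_m(T_i)=\alpha_m(T)\ \text{ for all sufficiently large }i.
$$
If all $\Bbbk_i$ equal $\C$, one can take $K=\C$.
\end{lemma}
\begin{proof}
Let $M$ be the affine space over $\Z$ parametrizing $(h+1)$-tuples of forms of degree $e$.
Inside the universal zero locus in $\A^s_M$, let $\cT$ be the set of points at which the fibre over $M$ has local dimension at least $s-h$.
It is closed by Chevalley's semicontinuity theorem, and we give it the reduced structure.
Each $T_i$ is the support of a geometric fibre of $\cT$ over a point $b_i\in M$.

For integers $m$ and $d$, consider the condition that there is a non-zero form of degree $d$ whose Hasse derivatives of order less than $m$ vanish at all points of a given geometric fibre of $\cT$.
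By Chevalley's constructibility theorem, this condition depends only on the underlying point of $M$ and defines a constructible subset $M_{m,d}\subset M$.

Since $M$ is Noetherian, there is a closed subset $M'$ which is minimal among those containing $b_i$ for infinitely many $i$.
We keep only these indices.
By minimality, $M'$ is irreducible, and each of its non-empty open subsets contains $b_i$ for all large $i$.
Give $M'$ the reduced structure.
By generic flatness, there is a non-empty open subset $U\subset M'$ over which $\cT\times_MU$ is flat.
We discard the finitely many $i$ with $b_i\notin U$.

Let $K$ be an algebraic closure of the function field of $U$, and let $T$ be the support of the fibre of $\cT$ over $K$.
It is non-empty by flatness, and it is proper because the generic tuple of forms is not zero.
So $T$ is a weighted $h$-cone.
A constructible subset of $M'$ either contains a non-empty open subset or is disjoint from one.
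Applying this to the sets $M_{m,d}\cap M'$ with $d\leq\alpha_m(T)$ and using \eqref{eq:ZN}, we obtain $\alpha_m(T_i)=\alpha_m(T)$ for all large $i$.

Now fix arbitrary $i$ and $m$, and let $\mathfrak o$ be a valuation ring of $K$ dominating $\O_{U,b_i}$.
Take $0\neq F\in I(T)^{(m)}$ of degree $d=\alpha_m(T)$, scaled so that its coefficients lie in $\mathfrak o$ and one of them is a unit.
Each Hasse derivative of $F$ of order less than $m$ is nilpotent on the generic fibre of $\cT_{\mathfrak o}$.
The coordinate ring of $\cT_{\mathfrak o}$ is flat over $\mathfrak o$, hence torsion free, so this derivative is nilpotent on $\cT_{\mathfrak o}$ and on its closed fibre.
The reduction of $F$ is non-zero, and therefore $b_i\in M_{m,d}$.
This means that $\alpha_m(T_i)\leq\alpha_m(T)$.

Finally, if all $\Bbbk_i$ equal $\C$, the function field of $U$ is finitely generated over $\Q$.
Then $K$ embeds in $\C$, and extending the field does not change the numbers $\alpha_m(T)$.
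\end{proof}

\subsection{The set of Waldschmidt constants}

\begin{theorem}[Compactness]\label{thm:limit}
Let $(Z_i)$ be a sequence of $h$-cones with bounded Waldschmidt constants.
After passing to a subsequence, there is an $h$-cone $Z_\infty$ such that
$$
\alphahat(Z_i)\leq\alphahat(Z_\infty)\ \text{ for all }i,\qquad
\lim_{i\to\infty}\alphahat(Z_i)=\alphahat(Z_\infty).
$$
If all $Z_i$ lie in $\A^n_\C$, then $Z_\infty$ can be chosen in $\A^n_\C$.
\end{theorem}
\begin{proof}
Let $Y_i=\hull_e(Z_i)$ be given by Lemma~\ref{lem:bounded-degree}.
By Lemmas~\ref{lem:hull}(a) and~\ref{lem:models}(a), each $Y_i$ has the same numbers $\alpha_m$ as a weighted $h$-cone $T_i$ defined by $h+1$ forms of degree $e$.
There are finitely many possibilities for the number and the degrees of the variables, so we may assume that they do not depend on $i$.
Let $T$ be given by Lemma~\ref{lem:generic}, and let $Z_\infty$ be the $h$-cone attached to $T$ by Lemma~\ref{lem:models}(b).
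If all $Z_i$ lie in $\A^n_\C$, we instead apply Lemma~\ref{lem:generic} directly to $T_i=Y_i$ and put $Z_\infty=T$.

In both cases
$$
\alpha_m(Z_i)\leq\alpha_m(Y_i)=\alpha_m(T_i)\leq\alpha_m(T)=\alpha_m(Z_\infty)
$$
for all $m$ and $i$, which gives $\alphahat(Z_i)\leq\alphahat(Z_\infty)$.
For fixed $m$ and large $i$ both inequalities are equalities, and Lemma~\ref{lem:uniform} yields
$$
\alphahat(Z_i)\geq\frac{\alpha_m(Z_\infty)}{m+h-1}\geq\frac{m}{m+h-1}\,\alphahat(Z_\infty).
$$
Since $m$ is arbitrary, the constants $\alphahat(Z_i)$ converge to $\alphahat(Z_\infty)$.
\end{proof}

A strictly decreasing sequence in $\cW_h$ is bounded, and none of its subsequences converges to an upper bound of its terms.
By Theorem~\ref{thm:limit}, there is no such sequence, so $\cW_h$ is well ordered.
The same theorem shows that $\cW_h$ is closed, and that the set of constants of all configurations in $\P^N_\C$ is closed.

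It remains to approximate the constant of a configuration $Y\subset\P^N$ by constants of finite sets.
Fix $m$.
The forms of degree less than $\alpha_m(Y)$ span a finite-dimensional space, so there is a finite subset $Z\subset Y$ with $\alpha_m(Z)=\alpha_m(Y)$.
By Lemma~\ref{lem:uniform},
$$
\frac{m}{m+N-1}\,\alphahat(Y)\leq\frac{\alpha_m(Z)}{m+N-1}\leq\alphahat(Z)\leq\alphahat(Y).
$$
This proves Theorem~A.

\subsection{Finite criteria}

Fix $h$ and $t\geq1$.
The set $\cW_h$ contains all positive integers, as the constants of hypersurfaces.
By Theorem~A it therefore has a least element $t^+$ greater than $t$.

\begin{proposition}\label{prop:criteria}
Choose $m$ with $t(m+h-1)<t^+m$, and put
$$
d=\lfloor t(m+h-1)\rfloor,\qquad D=d^{h+1},\qquad r=(D+1)^h.
$$
Then conditions \textup{(i)--(iv)} of Theorem~B are equivalent for every $h$-cone $Z$.
\end{proposition}
\begin{proof}
We first note that for every $h$-cone $Z'$
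\begin{equation}\label{eq:gap}
\alpha_m(Z')\leq d\quad\Longrightarrow\quad\alphahat\bigl(\hull_d(Z')\bigr)\leq t.
\end{equation}
Indeed, Lemma~\ref{lem:hull}(c) gives $\alphahat(\hull_d(Z'))\leq d/m<t^+$, and $\cW_h$ has no element strictly between $t$ and $t^+$.

Lemma~\ref{lem:uniform} shows that (i) implies (ii).
If (ii) holds, then $Y=\hull_d(Z)$ satisfies (iii) by \eqref{eq:gap} and Lemma~\ref{lem:hull}(a).
By monotonicity, (iii) implies (i), and (i) implies (iv).

Assume (iv).
By Lemma~\ref{lem:uniform}, every union $Z'$ of at most $r$ components of $Z$ satisfies $\alpha_m(Z')\leq d$, so its hull in degree $d$ is defined.
Let $Z_1$ be a component of $Z$.
As long as $j<r$ and $Z\not\subset\hull_d(Z_j)$, let $Z_{j+1}$ be the union of $Z_j$ and a component of $Z$ not contained in $\hull_d(Z_j)$.
The hulls of the $Z_j$ increase strictly, so their degree vectors are distinct by Lemma~\ref{lem:lex}.
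There are only $r-1$ non-zero vectors in $\N^h$ with entries at most $D$.
Hence $Z\subset\hull_d(Z_j)$ for some $j<r$, and \eqref{eq:gap} gives (i).
\end{proof}

This proves Theorem~B.

\section{A configuration of thirty-one points}
\label{sec:example}

We now work over $\C$ and study a family of plane configurations invariant under the reflection group $(\Z/2\Z)^3$ of sign changes.
The quotient map
$$
\sigma:\P^2\longrightarrow\P^2,\qquad[x:y:z]\longmapsto[x^2:y^2:z^2],
$$
reduces the computation of their Waldschmidt constants to a problem about ten points on a cubic.

\subsection{The nodal cubic and the family}

Let $\Gamma\subset\P^2$ be the image of the morphism
$$
\nu:\P^1\longrightarrow\P^2,\qquad[u:v]\longmapsto[u^2v:v^2(u+v):(u+v)^2u].
$$
The three cubic forms are linearly independent and have no common zero, so $\Gamma$ is an irreducible cubic and $\nu$ is its normalization.
Let $\zeta$ be a primitive cube root of unity.
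Both $[1:\zeta]$ and $[1:\zeta^2]$ map to $[1:-1:1]$, which is therefore a node of $\Gamma$.
The coordinate
$$
\theta=\frac{v-\zeta u}{v-\zeta^2u}
$$
identifies the smooth locus of $\Gamma$ with $\C^*$.
A divisor $\sum n_jp_j$ of degree zero supported on the smooth locus is principal if and only if $\prod\theta(p_j)^{n_j}=1$.

The curve $\Gamma$ meets the triangle $xyz=0$ only at the three coordinate points.
They correspond to $u=0$, $v=0$ and $u+v=0$, where $\theta$ takes the values $1$, $\zeta^2$ and $\zeta$.
The line $x=0$ cuts out the divisor $u^2v=0$, on which the product of the values of $\theta$ is $\zeta^2$.

Let $\Omega\subset(\C^*)^7$ be the open set of tuples $\boldsymbol\theta=(\theta_1,\ldots,\theta_7)$ with distinct entries, none of which is a cube root of unity.
For $\boldsymbol\theta\in\Omega$, consider the three coordinate points together with the points $q_1,\ldots,q_7\in\Gamma$ given by $\theta(q_j)=\theta_j$.
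Let $Z_{\boldsymbol\theta}$ be the preimage of these ten points under $\sigma$; it has $3+4\cdot7=31$ elements.

Let $X$ be the blow-up of $\P^2$ at the ten points.
We write $H$ for the pullback of a line, $A$ for the sum of the exceptional curves over the coordinate points, and $B$ for the sum of the other seven.
The strict transform of the cubic, still denoted by $\Gamma$, satisfies
$$
\Gamma\sim3H-A-B\sim-K_X,\qquad\Gamma^2=-1.
$$

\begin{lemma}\label{lem:threshold}
Put $L_t=tH-\frac12A-B$. Then
$$
\alphahat(Z_{\boldsymbol\theta})=2\inf\{t\;:\;L_t\text{ is pseudoeffective on }X\}.
$$
\end{lemma}
\begin{proof}
Replacing a form by the product of its images under the eight sign changes multiplies its degree by eight and its least multiplicity on $Z_{\boldsymbol\theta}$ by at least eight.
So $\alphahat(Z_{\boldsymbol\theta})$ can be computed from invariant forms $F=G(x^2,y^2,z^2)$.
The multiplicity of $F$ at a coordinate point is twice that of $G$, and $\sigma$ is \'etale over the points $q_j$.
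Hence $\alphahat(Z_{\boldsymbol\theta})$ is the infimum of $2\deg G/m$ over all non-zero forms $G$ with multiplicity at least $m/2$ at the coordinate points and at least $m$ at the $q_j$.
This is twice the infimum of the rational $t$ for which $L_t$ has an effective multiple.
Since $H$ is big, the latter infimum is the pseudoeffective threshold.
\end{proof}

\subsection{An irrational nef class}

Put
$$
\tau=\frac{51+\sqrt{21}}{20},\qquad
P=\frac{\sqrt{21}}{2}\,H-\frac{3\sqrt{21}-7}{20}\,A-\frac{3\sqrt{21}+3}{20}\,B.
$$
Using $H^2=1$, $A^2=-3$ and $B^2=-7$, we find
\begin{equation}\label{eq:P}
P^2=0,\qquad P\cdot\Gamma=0,\qquad L_\tau=P+\frac{17-3\sqrt{21}}{20}\,\Gamma.
\end{equation}
The coefficient of $\Gamma$ in the last formula is positive.

\begin{proposition}\label{prop:generic-value}
If $\theta_1,\ldots,\theta_7$ are multiplicatively independent, then $P$ is nef and $\alphahat(Z_{\boldsymbol\theta})=2\tau$.
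\end{proposition}
\begin{proof}
Let $C\neq\Gamma$ be an irreducible curve on $X$.
We claim that $C\cdot\Gamma>0$.
Otherwise $C$ is disjoint from $\Gamma$, and $\O_X(C)$ is trivial on $\Gamma$.
If $m_j$ denotes the intersection number of $C$ with the exceptional curve over $q_j$, it follows that $\prod\theta_j^{m_j}$ is a cube root of unity, so all $m_j$ vanish.
The class of $C$ is then the pullback of a non-zero effective class of anticanonical degree zero on the blow-up of the three coordinate points.
This is impossible, since that surface is a del Pezzo surface.

By the Hodge index theorem, two classes with non-negative square and positive degree on $H$ have non-negative intersection.
Thus $P\cdot C\geq0$ if $C^2\geq0$.
If $C^2<0$, then adjunction gives $C^2-C\cdot\Gamma\geq-2$, so $C^2=-1$ and $C\cdot\Gamma=1$.
In this case $(C+\Gamma)^2=0$, and $P\cdot C=P\cdot(C+\Gamma)\geq0$.
Together with $P\cdot\Gamma=0$, this shows that $P$ is nef.

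By \eqref{eq:P}, the class $L_\tau$ is pseudoeffective, whereas $P\cdot L_t=(t-\tau)P\cdot H<0$ for $t<\tau$.
The assertion follows from Lemma~\ref{lem:threshold}.
\end{proof}

\subsection{The Waldschmidt constant of \texorpdfstring{$Z_0$}{Z0}}

\begin{proposition}\label{prop:Z0}
We have $\alphahat(Z_0)=2\tau=(51+\sqrt{21})/10$.
\end{proposition}
\begin{proof}
If $a^2+b^2=c^2$, then $\sigma$ maps the four points $[\pm a^2b:\pm b^2c:c^2a]$ to $\nu([a^2:b^2])$, which has coordinate
$$
\theta=\frac{b^2-\zeta a^2}{b^2-\zeta^2a^2}.
$$
By Proposition~\ref{prop:generic-value}, it suffices to show that the seven numbers obtained from \eqref{eq:triples} are multiplicatively independent.
The numerator and the denominator of $\theta$ are conjugate elements of $\Z[\zeta]$ of norm $a^4+a^2b^2+b^4$.
These norms factor as follows.
\begin{center}
\begin{tabular}{llr}
\hline
$(a,b,c)$ & $a^4+a^2b^2+b^4$ & $p$\\
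\hline
$(3,4,5)$ & $13\cdot37$ & $37$\\
$(5,12,13)$ & $109\cdot229$ & $109$\\
$(8,15,17)$ & $13^2\cdot409$ & $409$\\
$(7,24,25)$ & $13\cdot61\cdot457$ & $61$\\
$(20,21,29)$ & $13\cdot97\cdot421$ & $97$\\
$(12,35,37)$ & $13\cdot73\cdot1789$ & $73$\\
$(9,40,41)$ & $13\cdot157\cdot1321$ & $157$\\
\hline
\end{tabular}
\end{center}
In each row, the prime $p$ divides the norm, but it divides neither $3a$ nor the norm in any other row.
Choose a prime of $\Z[\zeta]$ above $p$ dividing $b^2-\zeta a^2$.
It does not divide $b^2-\zeta^2a^2$, because the two elements differ by $(\zeta-\zeta^2)a^2$.
At this prime, the number $\theta$ of the given row has positive valuation and the other six are units.
This proves their independence.
\end{proof}

\subsection{Special members of the family}

\begin{proposition}\label{prop:special}
The set of $\boldsymbol\theta\in\Omega$ with $\alphahat(Z_{\boldsymbol\theta})<2\tau$ is Zariski dense.
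\end{proposition}
\begin{proof}
Put $\lambda=(7-\sqrt{21})/2$ and $\lambda'=(7+\sqrt{21})/2$.
For integers $k$ and $l$, the class $E=(k+7l)H-kA-3lB$ satisfies
$$
E\cdot\Gamma=0,\qquad E^2=-2(k-\lambda l)(k-\lambda'l),\qquad
P\cdot E=\frac{21+\sqrt{21}}{20}\,(k-\lambda l).
$$
The number $\eta=\lambda-1$ is a unit of norm one in $\Z[\lambda]$, and $0<\eta<1$.
For $j\geq1$, define integers $k_j$ and $l_j$ by $k_j-\lambda l_j=-\eta^j$.
Then $k_j-\lambda'l_j=-\eta^{-j}$, so $l_j=(\eta^{-j}-\eta^j)/\sqrt{21}$ is positive and tends to infinity.
The corresponding class $E_j$ satisfies
$$
E_j\cdot\Gamma=0,\qquad E_j^2=-2,\qquad E_j\cdot H=(\lambda+7)l_j-\eta^j>0,\qquad P\cdot E_j<0.
$$
Its restriction to $\Gamma$ is trivial exactly when
\begin{equation}\label{eq:period}
(\theta_1\cdots\theta_7)^{3l_j}=\zeta^{2(k_j+7l_j)}.
\end{equation}
As $j$ varies, these equations allow infinitely many values of $\theta_1\cdots\theta_7$, so their solutions are Zariski dense in $\Omega$.

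Suppose that \eqref{eq:period} holds for some $j$.
Riemann--Roch gives $\chi(E_j)=0$.
Since $E_j\cdot H>0$, Serre duality gives $h^2(E_j)=0$ and $h^2(E_j-\Gamma)=h^0(-E_j)=0$.
The sequence
$$
0\longrightarrow\O_X(E_j-\Gamma)\longrightarrow\O_X(E_j)\longrightarrow\O_\Gamma\longrightarrow0
$$
then shows that $h^0(E_j)=h^1(E_j)\geq h^1(\O_\Gamma)=1$.
Thus $E_j$ is effective.
For small $\varepsilon>0$, the class $P-\varepsilon E_j$ has positive square and positive degree on $H$, so it is big.
Hence $P$ is big, and so is $L_\tau$ by \eqref{eq:P}.
Bigness is an open condition on the class, and Lemma~\ref{lem:threshold} gives $\alphahat(Z_{\boldsymbol\theta})<2\tau$.
\end{proof}

Finally, let $t<2\tau$ and choose $m$ with $2\tau m>t(m+1)$.
Then $\alpha_m(Z_0)>t(m+1)$.
This is a condition on the rank of an interpolation matrix, so $\alpha_m(Z_{\boldsymbol\theta})>t(m+1)$ on a non-empty Zariski open subset of $\Omega$.
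On this subset $\alphahat(Z_{\boldsymbol\theta})>t$ by Lemma~\ref{lem:uniform}.
Proposition~\ref{prop:special} now provides a point $\boldsymbol\theta$ with
$$
t<\alphahat(Z_{\boldsymbol\theta})<2\tau.
$$
Together with Proposition~\ref{prop:Z0}, this proves Theorem~C.
In particular, the very general value of the Waldschmidt constant in a family of point sets need not be attained on a Zariski open subset.

\section{Order type and sharpness}
\label{sec:sharpness}

The set $\cW_1$ consists of the positive integers.
For $h\geq2$ it is far from discrete.

\begin{corollary}\label{cor:order-type}
The set $\cW_h$ is closed under addition.
For $h\geq2$ its order type is a countable ordinal which is at least $\omega^\omega$.
\end{corollary}
\begin{proof}
Let $Z\subset\A^n$ and $Z'\subset\A^{n'}$ be $h$-cones over the same field.
Their union
$$
Z''=(Z\times\A^{n'})\cup(\A^n\times Z')
$$
is an $h$-cone with $I(Z'')^{(m)}=I(Z)^{(m)}\otimes_\Bbbk I(Z')^{(m)}$.
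Hence $\alphahat(Z'')=\alphahat(Z)+\alphahat(Z')$.
Any two algebraically closed fields of the same characteristic have a common extension, so the constants arising in each fixed characteristic are closed under addition; the first assertion is meant in this sense.

A set of $k$ collinear points of $\P^2_\C$ and one point off their line has constant $2-1/k$ \cite{DST2016}.
So for $h\geq2$ and every $c\geq1$, the closed set $\cW_h$ contains all numbers
$$
2c-\frac1{k_1}-\cdots-\frac1{k_c},\qquad k_1,\ldots,k_c\in\{2,3,\ldots,\infty\}.
$$
By induction on $j$, such a number belongs to the $j$th derived set of $\cW_h$ if $j$ of the $k_i$ are infinite.
Thus no finite derived set of $\cW_h$ is empty, which for a closed well-ordered subset of $\R$ forces the order type to be at least $\omega^\omega$.
Every well-ordered subset of $\R$ is countable.
\end{proof}

We do not know the exact order type of $\cW_h$ for any $h\geq2$.
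We conclude with two examples concerning the hypotheses of Theorem~A.

\begin{remark}\label{rem:height}
The codimension must be bounded.
For $c\geq N$ general hyperplanes in $\P^N$, the set of their $N$-fold intersection points has Waldschmidt constant $c/N$ \cite[Section~2.4]{BocciHarbourne2010}.
So every rational number greater than or equal to $1$ is the constant of a finite subset of some projective space.
\end{remark}

\begin{remark}\label{rem:nonreduced}
Well-ordering fails for non-reduced subschemes, even in the plane.
For $k\geq2$, let $Z_k\subset\P^2$ be the scheme supported at the origin of an affine chart and defined by $J=(x-y^k,y^{k+1})$.
The $m$-th symbolic power of its ideal consists of the forms whose dehomogenization lies in $J^m$.
Expanding $((x-y^k)+y^k)^{k+1}$ and using $y^{kj}\in J^{j-1}$ for $1\leq j\leq k+1$, we find $x^{k+1}\in J^k$.
Hence $\alphahat(Z_k)\leq(k+1)/k$.

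Conversely, for $c\in\Bbbk$ the curve $x(1-cy)=y^k$ is irreducible of degree $k$ and smooth at the origin, and every element of $J$ vanishes on it to order at least $k+1$ there.
Given $0\neq F\in J^m$, choose $c$ so that this curve is not a component of $V(F)$.
B\'ezout's theorem gives $k\deg F\geq m(k+1)$.
Therefore $\alphahat(Z_k)=1+1/k$, which is a strictly decreasing sequence.
\end{remark}

\end{document}
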